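# A short proof that Chromatic Number, Hamiltonian Cycle and Max-Cut are fixed-parameter tractable for $\mathcal R_c$-treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Ganian, Hamm and Kwon proved that Chromatic Number, Hamiltonian Cycle and Max-Cut are fixed-parameter tractable for $\mathcal R_c$-treewidth, a hybrid of treewidth and rank-width. We give a short proof with the same running times. One construction replaces the dense parts of the graph by a constant number of auxiliary points per bag, after which ordinary treewidth dynamic programming solves all three problems. If no decomposition is supplied, a submodularity argument finds a sufficient substitute in single-exponential time, without logic or vertex-minors.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge3$ vertices. Write $\rho(P,Q)$ for the rank over $\mathrm{GF}(2)$ of the adjacency submatrix with rows $P$ and columns $Q$.

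A *hierarchy* on $V$ (a rooted branch decomposition) is a rooted binary tree with leaf set $V$. Let $A_t$ be the set of leaves at or below a node $t$. The *$f$-width* of the hierarchy is $\max_t f(A_t)$. The *rank-width* of $G$ is the least such width for the cut-rank function $f(A)=\rho(A,V\setminus A)$.

An *$\mathcal R_c$-tree decomposition of width $k$* consists of:

- a set $X\subseteq V$ such that every component $C$ of $G[X]$ has rank-width at most $c$;
- a tree decomposition of width $k$ of the graph obtained from $G-X$ by making each neighbourhood $N(C)$ a clique.

The least such $k\ge0$ is the *$\mathcal R_c$-treewidth* of $G$.

**Theorem 1.** *Fix $c$.*

*(a) Given $G$ and an $\mathcal R_c$-tree decomposition of width $k$, Chromatic Number and Hamiltonian Cycle can be solved in time $2^{O(k\log k)}n^{O(1)}$, and Max-Cut in time $2^kn^{O(1)}$.*

*(b) Given only a graph $G$ of $\mathcal R_c$-treewidth $k$, the same bounds hold, with $2^{O(k)}n^{O(1)}$ for Max-Cut.*

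As in [1], the hidden constants, including the exponent of $n$, depend on $c$. Supplied decompositions are assumed to have polynomial size.

### Previous work

Part (a), together with fixed-parameter tractability when only $G$ is given, is the main result of Eiben, Ganian, Hamm and Kwon [1]. Theirs is the only proof I know. For each problem they define an extension problem and solve it by a dedicated dynamic program on rank decompositions. They then feed the answers into a second dynamic program for treewidth.

To find the decomposition, they use the finiteness of the vertex-minor obstructions for rank-width, the logical definability of vertex-minors and of treewidth, and model checking on graphs of bounded rank-width. Jansen, de Kroon and Włodarczyk [2] later gave a general 5-approximation for decompositions of this kind. It needs an algorithm for vertex deletion to the base class, and it does not affect the dynamic programs.

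### What is new

- **One reduction serves all three problems.** Rank is dealt with once, in Lemma 3. The three extension problems and their rules for merging twin classes are no longer needed.
- **The decomposition step needs no logic or obstruction sets.** We relax the notion of decomposition so that it is governed by a submodular function (Lemma 5).
- **The bounds are stronger.** The route in [1] gives no explicit bounds like those in (b). An optional remark also improves Hamiltonian Cycle to $2^{O(k)}n^{O(1)}$.

No result of [1] is used. Theorem 1 needs neither their exact computation of $\mathcal R_c$-treewidth nor their separate meta-theorem, and I do not reprove these.

Several ideas are borrowed. The grafting in Lemma 2 follows the rank-width bound in [1]. Tree models come from work on twin-width [8, 9]. Counting colours or vertices by twin classes is standard [10, 11]. Euler tours were used for Hamiltonicity on bounded clique-width in [12], and our program for tours is essentially the connected-flow program of [13]. Lemma 5 extends arguments known for maximum-matching width [6, 7].

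### Tools

A set function $f$ is *submodular* if $f(A\cap A')+f(A\cup A')\le f(A)+f(A')$, and *symmetric* if $f(A)=f(V\setminus A)$. Besides Euler's theorem and basic facts on tree decompositions, we use three classical results.

**(T1)** Matrix rank satisfies the following inequality (see [3]). In particular, cut-rank is submodular.
$$\rho(P\cap P',Q\cup Q')+\rho(P\cup P',Q\cap Q')\le\rho(P,Q)+\rho(P',Q').$$

**(T2)** An integer-valued submodular function that can be evaluated in polynomial time can be minimized in polynomial time [5].

**(T3)** Let $f$ be as in (T2) and symmetric, with $f(\emptyset)=0$ and $f(\{v\})\le1$ for all $v$. Given $w$, in time $8^wn^{O(1)}$ one can find a hierarchy of $f$-width at most $3w+1$, or correctly report that none has $f$-width at most $w$. This is due to Oum and Seymour [3]; see [4] for this form of the running time.

## 2. Relaxed decompositions

In a rooted tree decomposition, no edge joins a vertex already forgotten (the *past*) to a vertex not yet seen (the *future*). We allow such edges, provided that they have small rank.

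**Definition.** A *$(b,r)$-decomposition* of $G$ is a rooted tree with at most two children per node, with disjoint sets $P_t,Q_t\subseteq V$ (past and future) at each node $t$, such that:

- **(D1)** $P_{\rm root}=V$. If $s$ is a child of $t$, then $P_s\subseteq P_t$ and $Q_s\supseteq Q_t$. If $s,s'$ are siblings, then $P_s\subseteq Q_{s'}$.
- **(D2)** $\rho(P_t,Q_t)\le r$.
- **(D3)** The set $B_t=V\setminus\big(Q_t\cup\bigcup_sP_s\big)$ has at most $b$ vertices.

Throughout, unions and sums over $s$ range over the children of $t$. By (D1), siblings have disjoint pasts.

**Lemma 2.** *An $\mathcal R_c$-tree decomposition of width $k$ can be turned into a $(k+2,\,3c+1)$-decomposition in polynomial time.*

*Proof.* Each clique $N(C)$ lies in a bag. By copying bags, we may assume that the tree is rooted, has at most two children per node, and has for each component $C$ its own leaf whose bag contains $N(C)$.

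Below this leaf, hang a hierarchy for $G[C]$ of cut-rank width at most $3c+1$, found by (T3). Give each of its nodes the bag $N(C)$, and add $v$ to the bag at its leaf $v$. Now every vertex occurs in a nonempty connected set of bags, each of size at most $k+2$.

Let $P_t$ consist of the vertices that occur only at or below $t$, and $Q_t$ of those that occur nowhere at or below $t$. Then (D1) holds. A vertex of $B_t$ occurs at or below $t$ but is not confined to the subtree of one child, so it occurs at $t$. This gives (D3).

The ends of any edge occur in a common original bag or in a common hung hierarchy. So at an original node $t$, no edge joins $P_t$ to $Q_t$. At a node $t$ of the hierarchy for $C$, we have $P_t=A_t$, and the neighbours of $A_t$ in $Q_t$ lie in $C\setminus A_t$. This gives (D2). ∎

## 3. Replacing the dense parts

Consider a rooted forest with leaf set $V$. Call its nodes *points* and its non-leaves *hubs*, and let $[x]$ be the set of leaves at or below a point $x$. A *tree model* of $G$ is such a forest with a set of unordered pairs $xy$ of points, called *links*, such that the complete bipartite graphs between $[x]$ and $[y]$ partition $E$.

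**Lemma 3.** *From a $(b,r)$-decomposition one can compute in polynomial time a tree model of $G$, and a set $W_t$ of points for each node $t$, such that:*

1. *each point lies in $W_t$ for a nonempty connected set of nodes $t$;*
2. *each link, and each hub together with all its children, lies in some $W_t$;*
3. *each $W_t$ contains at most $b$ vertices and at most $h=3\cdot2^r$ hubs.*

*Proof.* **The forest.** Split each $P_t$ into classes of vertices with the same neighbours in $Q_t$. By (D2) there are at most $2^r$ classes. For each class create a new point $x$, a *hub of $t$*, with $[x]$ equal to that class.

Call the vertices of $B_t$ and the hubs of the children of $t$ the *cells* of $t$. Their sets partition $V\setminus Q_t$. By (D1), each class of a child lies inside a class of $t$. So each class of $t$ is a union of cells of $t$, and we make these cells the children of its hub.

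For a vertex $v$, the nodes with $v\in P_t$ form a path down from the root, and $v\in B_t\cap P_t$ holds exactly at its last node. Thus $v$ gets exactly one parent, and we have a forest with leaf set $V$.

**The sets $W_t$.** Let $W_t$ consist of the cells and the hubs of $t$. This gives property 3, and property 2 for hubs.

A hub of $t$ occurs only at $t$ and at the parent of $t$. If $v\in B_t\setminus P_t$, then $t$ has a parent $t'$. Moreover $v\in B_{t'}$, because $Q_{t'}$ and the past of any sibling of $t$ lie in $Q_t$. So all occurrences of $v$ are connected to the unique node with $v\in B_t\cap P_t$. This gives property 1.

**The links.** Let $E_t$ be the set of edges with an end in $P_t$ and no end in $Q_t$. By (D1), these sets grow towards the root, are disjoint for siblings, and equal $E$ at the root. So each edge is *new* at exactly one node $t$, meaning that it lies in $E_t$ but in no $E_s$ for a child $s$.

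If $uv$ is new at $t$, link the cells $x,y$ of $t$ with $u\in[x]$ and $v\in[y]$. We claim that $u'v$ is an edge new at $t$ for every $u'\in[x]$. This is trivial if $x=u$. Otherwise $x$ is a hub of a child $s$, and $uv\notin E_s$ forces $v\in Q_s$. Hence $u'v$ is an edge. It is new at $t$ because $u$ and $u'$ lie in the same pasts and futures of $t$ and its children.

Applying the claim at the other end too, all pairs between $[x]$ and $[y]$ are edges new at $t$. The cells of $t$ have disjoint sets, so the links made at $t$ partition the edges new at $t$. These links lie in $W_t$. ∎

## 4. The three problems

**Proposition 4.** *Fix $r$. Given a $(b,r)$-decomposition, Max-Cut can be solved in time $2^bn^{O(1)}$, and Chromatic Number and Hamiltonian Cycle in time $2^{O(b\log b)}n^{O(1)}$.*

With Lemma 2, this proves **Theorem 1(a)**. To prove the proposition, apply Lemma 3 and note that $h$ is a constant.

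The first two problems use the textbook recurrence for tree decompositions. Suppose we want to label the points so as to maximize a sum of terms, each depending only on the labels in one set $W_t$. A constraint is a term with values $0$ and $-\infty$. Assign each term to one such node $t$, and let $\varphi_t$ be the sum of the terms assigned to $t$. For each labelling $a$ of $W_t$, compute
$$\operatorname{val}_t(a)=\varphi_t(a)+\sum_s\max\{\operatorname{val}_s(a') : a'=a\text{ on }W_s\cap W_t\}.\tag{1}$$
By property 1, the largest value at the root is the optimum. We tabulate the maxima once for each restriction to $W_s\cap W_t$, so the running time is the table size times a polynomial.

### Max-Cut

Label each vertex by $0$ or $1$, and each hub by a number in $\{0,\dots,n\}$. Require the label of a hub to be the sum of the labels of its children. Then the label $a_x$ counts the vertices of $[x]$ on side $1$, and the cut has size
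$$\sum_{\text{links }xy}\Big(a_x\big(|[y]|-a_y\big)+a_y\big(|[x]|-a_x\big)\Big).$$
By property 2, recurrence (1) applies. Its tables have at most $2^b(n+1)^h$ entries.

### Chromatic Number

We test $q$-colourability for each $q\le n$. Label each point by a subset of $\{1,\dots,q\}$, using only singletons on vertices. Require the label of a hub to be the union of the labels of its children, and require linked points to have disjoint labels. Valid labellings correspond exactly to proper $q$-colourings, and (1) applies.

The constraints are invariant under permuting the colours, so each $\operatorname{val}_t$ is too. We therefore store one value per orbit. The maximum in (1) is then taken over the orbits on $W_s$ whose restriction to $W_s\cap W_t$ is the orbit of the restriction of $a$. To compare orbits, write a labelling as a $0/1$ matrix with a row for each colour and a column for each point, and sort the rows.

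Every orbit on $W_t$ has a member in which the vertices use only colours at most $b$. There are at most $b^b2^{bh}$ choices for the rows of those colours. The other rows vanish on the vertex columns, so they are of at most $2^h$ kinds, and only their multiplicities matter. This lists all orbits, and bounds their number by
$$b^b\,2^{bh}\,(n+1)^{2^h}=2^{O(b\log b)}n^{O(1)}.$$

### Hamiltonian Cycle

Form a digraph $D$ whose vertices are $V$ and two copies $x^\uparrow,x^\downarrow$ of each hub $x$. For $v\in V$ put $v^\uparrow=v^\downarrow=v$. The arcs are:

- $x^\uparrow\to y^\uparrow$ and $y^\downarrow\to x^\downarrow$ whenever $y$ is the parent of $x$;
- $x^\uparrow\to y^\downarrow$ and $y^\uparrow\to x^\downarrow$ for each link $xy$.

The sets $W_t$ give a tree decomposition of $D$ in which each bag has at most $b$ vertices from $V$ and at most $2h$ others.

A nonempty walk from $u\in V$ to $v\in V$ with no inner vertex in $V$ must climb the forest, cross one link, and descend. So such a walk is a path, and it exists exactly when $uv\in E$.

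Call a multiset of arcs a *tour* if it is connected and every vertex has equal in-degree and out-degree, this degree being $1$ on $V$ and at most $n$ elsewhere. Here and below, connectivity ignores directions and unused vertices.

*The graph $G$ is Hamiltonian if and only if $D$ has a tour.* Indeed, a Hamiltonian cycle gives $n$ paths whose sum is a tour. Conversely, an Euler circuit of a tour visits each vertex of $V$ once, and consecutive ones are adjacent in $G$.

It remains to find a tour, which we do by the usual program that records degrees and connectivity. Fix $v_0\in V$. For an arc set $F$, let $\partial F$ consist of $v_0$ and all vertices incident with arcs both inside and outside $F$.

Assign each arc to one bag containing its ends. Build the arc set of $D$ bottom-up: at node $t$, unite the sets of the children, and then add the arcs assigned to $t$ one at a time. This uses only disjoint unions, and each set $F$ encountered has $\partial F\setminus\{v_0\}$ inside one bag.

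Call a multiset $Z$ of arcs from $F$ *viable* if:

- its in- and out-degrees are at most $1$ on $V$ and at most $n$ elsewhere;
- it satisfies the degree condition of a tour at every vertex that is incident with $F$ and not in $\partial F$;
- each of its components meets $\partial F$.

Its *signature* records the in- and out-degrees on $\partial F$, and which vertices of $\partial F$ it connects.

The part of a tour inside $F$ is viable, and replacing it by a viable multiset with the same signature gives another tour. The degree conditions persist, the same vertices of $\partial F$ are used and remain mutually connected, and every other used vertex is connected to one of them.

We keep a list for each $F$ encountered. If $|F|\le1$, list all viable multisets. For a union $F_1\cup F_2$, form all sums of one member from each list, discard those that are not viable, and keep one per signature.

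By induction, the part of any tour inside $F$ can be replaced by a listed multiset so that the result is a tour: replace the part in $F_1$, then the part in $F_2$, and then their sum. So the final list contains a tour if one exists.

With $m=b+2h+1$, there are at most $4^{b+1}(n+1)^{4h}m^m$ signatures. Each union takes time quadratic in this number, up to a polynomial factor. This proves Proposition 4. ∎

## 5. Finding a decomposition

The idea is to measure a cut by charging $1$ for each vertex we ignore and $b$ for each unit of rank that remains. A constant-factor approximation then ignores $O(b)$ vertices and leaves a rank that does not depend on $b$.

**Lemma 5.** *Given $G$, $b\ge1$ and $r\ge0$, put $w=b(r+1)$. In time $8^wn^{O(1)}$ one can find a $(9w+3,\,3r+4)$-decomposition, or correctly report that $G$ has no $(b,r)$-decomposition.*

*Proof.* **A submodular function.** Order the pairs of disjoint subsets of $V$ by $(P,Q)\le(P',Q')$ if $P\subseteq P'$ and $Q\supseteq Q'$. The meet $\wedge$ and join $\vee$ of two pairs are $(P\cap P',Q\cup Q')$ and $(P\cup P',Q\cap Q')$. Define the *cost*
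$$g(P,Q)=b\,\rho(P,Q)+n-|P|-|Q|.$$
By (T1), $g(p\wedge p')+g(p\vee p')\le g(p)+g(p')$ for all pairs $p,p'$.

Say that $(P,Q)$ *fits* $A$ if $P\subseteq A$ and $Q\subseteq V\setminus A$. Let $f(A)$ be the least cost of a pair that fits $A$, and call the fitting pairs of that cost *optimal* for $A$. Then $f$ is symmetric. The pair $(\emptyset,V\setminus A)$ shows that $f(\emptyset)=0$ and $f(\{v\})\le1$.

The map $Y\mapsto(A\cap Y,\,V\setminus(A\cup Y))$ is a lattice isomorphism from the subsets of $V$ to the pairs that fit $A$. So by (T2) we can minimize $(n+1)g+|Y|$ in polynomial time. This yields $f(A)$ and a pair $p_A$ that is $\le$-minimal among the optimal pairs for $A$.

Let $p,p'$ be optimal for $A,A'$. Then $p\wedge p'$ fits $A\cap A'$ and $p\vee p'$ fits $A\cup A'$, so
$$f(A\cap A')+f(A\cup A')\le g(p\wedge p')+g(p\vee p')\le f(A)+f(A').$$
Thus $f$ is submodular. If $A\subseteq A'$, equality holds throughout, so $p\wedge p'$ is optimal for $A$. Taking $p=p_A$ and using its minimality gives
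$$p_A\le p'\quad\text{whenever $A\subseteq A'$ and $p'$ is optimal for $A'$.}\tag{2}$$

**Applying (T3).** Suppose $G$ has a $(b,r)$-decomposition. Build each $P_t$ by uniting the pasts of the children and then adding the remaining vertices one at a time. Ignoring empty sets, this gives a hierarchy in which each non-singleton set $A$ satisfies $\bigcup_sP_s\subseteq A\subseteq P_t$ for some $t$. The pair $(A,Q_t)$ fits $A$ and costs at most $br+b=w$, so the hierarchy has $f$-width at most $w$.

Hence, when we run (T3) on $f$ and $w$, a negative answer rules out a $(b,r)$-decomposition. Otherwise we obtain a hierarchy of $f$-width at most $3w+1$. On its tree, define $(P_t,Q_t)=p_{A_t}$.

**Checking the result.** At the root this pair is $(V,\emptyset)$. The rest of (D1) follows from (2). For a child $s$ of $t$, use $A_s\subseteq A_t$. For siblings, use $A_s\subseteq V\setminus A_{s'}$, for which $(Q_{s'},P_{s'})$ is optimal.

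Each pair costs at most $3w+1$. So it has rank at most $(3w+1)/b\le3r+4$, and it omits at most $3w+1$ vertices. A vertex of $B_t\setminus A_t$ is omitted by the pair at $t$. A vertex of $B_t\cap A_s$, for a child $s$, is omitted by the pair at $s$. Hence $|B_t|\le9w+3$ at internal nodes, and $|B_t|\le3w+2$ at leaves. ∎

**Proof of Theorem 1(b).** Run Lemma 5 with $r=3c+1$ and $b=1,2,\dots$ until it returns a decomposition. By Lemma 2, this happens for some $b\le k+2$. In time $2^{O(k)}n^{O(1)}$ we thus obtain an $(O(k+1),\,9c+7)$-decomposition. Apply Proposition 4. ∎

## 6. Remark: Hamiltonian Cycle in single-exponential time

This remark is not needed for Theorem 1. The rank-based method of [14] improves the bound for Hamiltonian Cycle to $2^{O(k)}n^{O(1)}$ in both parts.

For $Y\subseteq\partial F$, let $\chi_Z(Y)$ be $1$ if no component of $Z$ meets both $Y$ and $\partial F\setminus Y$, and $0$ otherwise. When pruning a list, group its viable members by their degrees on $\partial F$ alone. From each group, keep members whose vectors $\chi_Z$ form a basis of the group's span over $\mathrm{GF}(2)$. This replaces $m^m$ by $2^m$ in the list size.

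For correctness, let $Z+R$ be a tour, where $Z$ is in the unpruned list and $R$ is the part outside $F$. Let $U$ be the set of vertices of $\partial F$ that the tour uses. For any $Z'$ in the group of $Z$, the multiset $Z'+R$ satisfies the degree conditions, and each of its components meets $U$. If it has $j$ components, then
$$\sum_{Y:\ v_0\in Y\subseteq U}\chi_{Z'}(Y)\,\chi_R(Y)=2^{j-1}.$$
Modulo $2$, the left side is a linear function of $\chi_{Z'}$ that equals $1$ exactly when $Z'+R$ is a tour. It equals $1$ at $Z$, and hence at some member that was kept.
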